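\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tF}{\widetilde F}
\newcommand{\tf}{\tilde f}

\title[Generalized Ricci flow with circle symmetry]{Generalized Ricci flow on three-manifolds\\ with a free circle action}
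\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a circle bundle of Euler number $n\neq0$ over a closed oriented surface. We prove that every circle-invariant generalized Ricci flow on $M$ with flux $m=\int_MH\neq0$ exists for all positive time and has uniformly bounded torsion. If the generalized Perelman functional $\lambda$ is positive at some time, the flow converges smoothly, modulo diffeomorphisms, to an explicit steady soliton. It follows that $\lambda\le16\pi^2/|nm|$ for every invariant pair, with equality exactly at solitons, and that a Hopf-invariant metric on $S^3$ of scalar curvature at least $6$ has volume at most $2\pi^2$. The main tool is an isoperimetric inequality between area and flux that is preserved by the flow.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ and a closed three-form $H$ on a closed manifold evolve by generalized Ricci flow if
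\begin{equation}\label{eq:grf}
 \partial_tg=-2\Ric+\tfrac12H^2,\qquad \partial_tH=-d\delta_gH,
\end{equation}
where $H^2(U,V)=\sum_{i,j}H(U,e_i,e_j)H(V,e_i,e_j)$ in an orthonormal frame. The class $[H]$ is constant and fixes a length scale. One expects a suitable class to stop the shrinking caused by positive curvature and to drive the pair to a stationary one. We refer to \cite{GS} for the general theory.

This expectation has been tested mainly on homogeneous pairs. Garcia-Fernandez and Streets formulated it for left-invariant flows on compact semisimple groups and verified it on $\mathrm{SU}(2)$ \cite[Conjecture~4.14, Example~4.15]{GS}. Fusi, Lafuente and Stanfield studied local stability in that setting \cite{FLS}. Chen, Yu, Chen and Ni \cite{CYCN} then proved that all left-invariant flows in a Cartan class exist forever and converge, and that the standard pair maximizes the generalized scalar curvature
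\[
 \cS=\scal-\tfrac1{12}|H|^2
\]
among left-invariant pairs in its class. These are theorems about a finite-dimensional system.

For inhomogeneous data, singularities can form locally, and the usual tool for analyzing them is missing. The analogue of Perelman's entropy has an error term $-\frac16|H|^2$, so noncollapsing requires a separate estimate for the torsion \cite[Chapter~6]{GS}. The possible limits also change. Already $S^3$ carries a family of inhomogeneous steady solitons, constructed by Streets \cite{St19} and known in physics as marginal deformations of the $\mathrm{SU}(2)$ model \cite{HS}.

Global results for large data have mostly used a complex structure, as in \cite{GJS,St26}. The closest one to ours is due to Streets \cite{St22}, who described global existence and convergence of Ricci--Yang--Mills flow on surfaces. On a circle bundle this is the special case of \eqref{eq:grf} in which the fibres have constant length and $H=\pm\eta\wedge d\eta$ for the unit vertical one-form $\eta$. The conformal class of the base is then fixed. For ordinary Ricci flow with symmetry in dimension three, see Lott and \v{S}e\v{s}um \cite{LS}.

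We treat arbitrary invariant pairs. Throughout, $M\to\Sigma$ is a principal circle bundle with Euler number $n\neq0$ over a closed connected oriented surface. A pair $(g,H)$ is \emph{invariant} if the circle action preserves it, and its \emph{flux} is $m=\int_MH$. The basic example is the Hopf action on $S^3=\mathrm{SU}(2)$, whose invariant pairs form an infinite-dimensional space containing the left-invariant ones.

\begin{maintheorem}\label{thm:flow}
Let $(g_0,H_0)$ be an invariant pair with $m\ne0$. The solution of \eqref{eq:grf} starting at $(g_0,H_0)$ exists for all $t\geq0$. There is a constant $C$ such that, at all times, $|H|\le C$ and every orbit has length between $C^{-1}$ and $C$.
\end{maintheorem}

Neither $m\neq0$ nor $n\ne0$ can be dropped. The round $S^3$ with $H=0$ becomes singular in finite time. So does its T-dual on $S^2\times S^1$, which has nonzero flux.

Let $\lambda(g,H)$ be the lowest eigenvalue of $-4\Delta_g+\cS$. It equals $\cS$ for homogeneous pairs, and it is nondecreasing along the flow \cite{OSW}.

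\begin{maintheorem}\label{thm:convergence}
In Theorem~\ref{thm:flow}, suppose that $\lambda(g_t,H_t)>0$ for some $t$. Then $\Sigma=S^2$, and there are equivariant diffeomorphisms $\Psi_t$ of $M$ such that $\Psi_t^*(g_t,H_t)$ converges smoothly to a steady soliton as $t\to\infty$. The limit either has constant curvature and parallel torsion, or belongs to the one-parameter family \eqref{eq:family}. No rescaling is needed.
\end{maintheorem}

The hypothesis holds, for instance, if $\cS(g_0,H_0)>0$. It is also necessary for the conclusion, since the limit has $\lambda>0$. We do not know whether it is automatically satisfied when $\Sigma=S^2$.

All the limits have the same value of $\lambda$. This gives an inhomogeneous counterpart of the maximum theorem of \cite{CYCN}.

\begin{maintheorem}\label{thm:maximum}
Every invariant pair with $m\neq0$ satisfies
\[
 \lambda(g,H)\le\frac{16\pi^2}{|nm|}.
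\]
Equality holds if and only if $(g,H)$ is a steady soliton.
\end{maintheorem}

One consequence does not involve $H$.

\begin{maincorollary}\label{cor:volume}
An invariant metric on $M$ with $\scal\geq6$ has volume at most $2\pi^2/|n|$. Equality holds only if it has constant curvature $1$.
\end{maincorollary}

Both statements fail without symmetry, because a long capped cylinder is a metric on $S^3$ with $\scal\ge6$ and arbitrarily large volume. Ammann, Madani and Pilca \cite{AMP} computed the Hopf-equivariant Yamabe invariant of $S^3$. Their result concerns an infimum over a conformal class, whereas Corollary~\ref{cor:volume} bounds the volume of each metric.

The proofs rest on two maximum principles. The first is a pointwise version of the energy of \cite{CYCN}, and it bounds the lengths of the orbits. The second is the main new ingredient. For $0<\epsilon\le1$, we show that the flow preserves the condition
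\begin{equation}\label{eq:intro-iso}
 \Area(\partial U)^2\geq\epsilon\,\Bigl|\int_UH\Bigr|\,\Bigl|\int_{M\setminus U}H\Bigr|
 \qquad\text{for all invariant domains }U\subset M.
\end{equation}
The method follows the isoperimetric comparisons of Hamilton \cite{Ha95a} and Andrews and Bryan \cite{AB} for Ricci flow on surfaces, with flux in place of enclosed area. Applied to thin tubes around orbits, \eqref{eq:intro-iso} bounds $H$. Its T-dual version bounds the curvature of the bundle. These estimates restore Perelman's noncollapsing argument on finite time intervals. For infinite time we obtain noncollapsing from $\lambda>0$ by a static argument on the base. The limiting value of the energy then selects a single soliton.

Section~\ref{sec:prelim} reduces the flow to the base. Section~\ref{sec:estimates} contains the two maximum principles, and Section~\ref{sec:existence} proves Theorem~\ref{thm:flow}. Section~\ref{sec:compact} gives compactness when $\lambda>0$. Section~\ref{sec:limits} identifies the limits and proves the remaining statements.

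\section{Preliminaries}\label{sec:prelim}

Tensor norms are sums over all ordered indices. We use three known results.

First, \eqref{eq:grf} has a unique maximal solution on some interval $[0,T)$, so invariance is preserved. Put $\cQ=|\Rm|+|\nabla H|+|H|^2$. If $T<\infty$, then $\cQ$ is unbounded. If $\cQ\le Q$ on $M\times[t-Q^{-1},t]$, then at time $t$
\begin{equation}\label{eq:shi}
 |\nabla^k\Rm|+|\nabla^{k+1}H|\le C_kQ^{1+k/2}\qquad(k\ge0).
\end{equation}
See \cite{St08} and \cite[Chapter~5]{GS}.

Second, let $\cF(g,H,u)=\int_M(\cS+|\nabla u|^2)e^{-u}dV$. Its minimum under the constraint $\int e^{-u}dV=1$ is $\lambda$. If $(g,H)$ solves \eqref{eq:grf} and $\partial_t(e^{-u}dV)=-\Delta(e^{-u})\,dV$, then
\begin{equation}\label{eq:Fdot}
 \frac{d\cF}{dt}=\int_M\Bigl(2\bigl|\Ric-\tfrac14H^2+\nabla^2u\bigr|^2
 +\tfrac12\bigl|\delta H+\iota_{\nabla u}H\bigr|^2\Bigr)e^{-u}dV .
\end{equation}
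The same expression, with $u$ the minimizer, equals $d\lambda/dt$. See \cite{OSW} and \cite[Chapter~6]{GS}. A \emph{steady soliton} is a pair for which both tensors in \eqref{eq:Fdot} vanish for some $u$. It evolves by diffeomorphisms, so the tensors then vanish for the minimizer. For an invariant pair the minimizer is invariant, by uniqueness.

Third, a complete nonflat ancient Ricci flow on an oriented surface that has bounded curvature and is $\kappa$-noncollapsed at all scales is a shrinking round sphere \cite[11.3]{Pe}. The curvature of such a flow is automatically nonnegative, by the maximum principle.

We now reduce the flow. Write the circle as $\mathbb R/\mathbb Z$, with generating vector field $X$. An invariant pair has the form
\[
 g=h+e^{2w}\theta\otimes\theta,\qquad H=\tF\wedge\theta ,
\]
where $\theta$ is a connection with $\theta(X)=1$, and $h$, $w$, $\tF$ are defined on $\Sigma$. The orbits have length $e^w$. Unless a subscript indicates otherwise, $K$, $dA$, $\nabla$, $\Delta$ and $*$ now refer to $h$. Our convention for $*$ is that $d{*}d\psi=\Delta\psi\,dA$. Put
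\[
 F=d\theta=f\,dA,\qquad \tF=\tf\,dA,\qquad a=e^wf,\qquad b=e^{-w}\tf .
\]
Then $H=b\,dV_g$, $H^2=2b^2g$ and $|H|^2=6b^2$. After choosing the orientation of $\Sigma$ and, if necessary, replacing $H$ by $-H$, we may assume
\[
 n=\int_\Sigma F>0,\qquad m=\int_\Sigma\tF>0 .
\]
Set $c=m/n$. For horizontal $Y,Z$, the Kaluza--Klein formulas are
\begin{equation}\label{eq:ricci}
\begin{aligned}
 \Ric(Y,Z)&=\bigl((K-\tfrac12a^2)h-\nabla^2w-dw\otimes dw\bigr)(Y,Z),\\
 \Ric(X,X)&=e^{2w}\bigl(\tfrac12a^2-\Delta w-|\nabla w|^2\bigr),\\
 \Ric(X,Y)&=-\tfrac12e^{-w}\bigl({*}d(e^{3w}f)\bigr)(Y).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:reduction}
After pullback by equivariant diffeomorphisms, an invariant solution of \eqref{eq:grf} satisfies
\begin{equation}\label{eq:reduced}
\begin{aligned}
 \partial_th&=-2Kh+2\,dw\otimes dw+(a^2+b^2)h,&
 \partial_tw&=\Delta w+\tfrac12(b^2-a^2),\\
 \partial_tF&=d({*}df+2f\,{*}dw),&
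 \partial_t\tF&=d({*}d\tf-2\tf\,{*}dw).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The metric equation is $\partial_tg=-2\Ric+b^2g$. By \eqref{eq:ricci}, it amounts to
\begin{gather*}
 \partial_th=-2Kh+2\nabla^2w+2\,dw\otimes dw+(a^2+b^2)h,\\
 \partial_tw=\Delta w+|\nabla w|^2+\tfrac12(b^2-a^2),\qquad
 \partial_t\theta={*}df+3f\,{*}dw .
\end{gather*}
The form equation is $\partial_tH=(\Delta_gb)\,dV_g$, that is, $\partial_t\tF=d(e^w{*}db)=d({*}d\tf-\tf\,{*}dw)$. Pull back by the flow of the horizontal lift of $-\nabla w$. This subtracts $2\nabla^2w$, $|\nabla w|^2$, $d(f{*}dw)$ and $d(\tf{*}dw)$ from the equations for $h$, $w$, $F$ and $\tF$.
\end{proof}

The system \eqref{eq:reduced} is unchanged by the substitution
\begin{equation}\label{eq:duality}
 (w,F,\tF)\longmapsto(-w,\tF,F),
\end{equation}
which exchanges $a$ and $b$. This is T-duality, whose compatibility with the flow was shown in \cite{St17}. From now on we work with \eqref{eq:reduced} and write $\Box=\partial_t-\Delta$.

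Finally, let $u$ be invariant and put $v=u-w$. The measure $e^{-u}dV_g$ projects to $e^{-v}dA$. By \eqref{eq:ricci} and one integration by parts,
\begin{equation}\label{eq:Fbase}
 \cF=\int_\Sigma(|\nabla v|^2+V)e^{-v}dA,\qquad V=2K-|\nabla w|^2-\tfrac12(a^2+b^2).
\end{equation}
The horizontal part of $\Ric-\frac14H^2+\nabla_g^2u$ is
\begin{equation}\label{eq:T}
 \mathcal T=\nabla^2v+\bigl(K-\tfrac12(a^2+b^2)\bigr)h-dw\otimes dw .
\end{equation}

\section{A pointwise energy and a flux isoperimetric inequality}\label{sec:estimates}

The form $\tF-cF$ has integral zero. Choose a primitive $\alpha_0$ at time $0$, and solve the linear equation
\begin{equation}\label{eq:alpha}
 \partial_t\alpha=-(d\delta+\delta d)\alpha-2(\tf+cf)\,{*}dw,\qquad\alpha(0)=\alpha_0 .
\end{equation}
Since $-\delta d\alpha={*}d({*}d\alpha)$, the forms $d\alpha$ and $\tF-cF$ solve the same linear parabolic equation. Hence $d\alpha=\tF-cF$ at all times. Put
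\[
 p=e^w,\qquad q=ce^{-w},\qquad \cE=p^2+q^2+|\alpha|^2 .
\]
The one-form $\xi=c\theta+\alpha$ is a primitive of $\iota_XH$, and $\cE=|X|^2+|\xi|^2$. This is the expression used in \cite{CYCN}. The inequality $\xi(X)=c>0$ plays the role of the positive pairing there.

\begin{proposition}\label{prop:energy}
Along \eqref{eq:reduced} and \eqref{eq:alpha},
\begin{equation}\label{eq:dissipation}
\begin{split}
 \Box\cE={}&-2|\Sym\nabla\alpha|^2-2\langle dw,\alpha\rangle^2-(pa-qb)^2\\
 &-|2p\,{*}dw+b\alpha|^2-|2q\,{*}dw+a\alpha|^2 .
\end{split}
\end{equation}
In particular, $\max\cE$ is nonincreasing, and $w$ and $|\alpha|$ are uniformly bounded.
\end{proposition}

\begin{proof}
The equation for $w$ gives
\[
 \Box(p^2+q^2)=(p^2-q^2)(b^2-a^2)-4(p^2+q^2)|\nabla w|^2 .
\]
In the evolution of $|\alpha|^2$, the curvature term of the Bochner formula cancels the curvature term of $\partial_th$. Since $\tf=pb$ and $cf=qa$, we obtain
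\[
 \Box|\alpha|^2=-2|\nabla\alpha|^2-2\langle dw,\alpha\rangle^2-(a^2+b^2)|\alpha|^2-4(pb+qa)\langle{*}dw,\alpha\rangle .
\]
We have ${*}d\alpha=pb-qa$, so $2|\nabla\alpha|^2=2|\Sym\nabla\alpha|^2+(pb-qa)^2$. Add the two equations and use
\[
 (p^2-q^2)(b^2-a^2)-(pb-qa)^2=-(pa-qb)^2 .
\]
The terms in $|\nabla w|^2$, $|\alpha|^2$ and $\langle{*}dw,\alpha\rangle$ form the last two squares in \eqref{eq:dissipation}. The remaining assertions follow from the maximum principle and $c\neq0$.
\end{proof}

For a set $\Omega\subset\Sigma$ of finite perimeter, define
\[
 P(\Omega)=\int_{\partial\Omega}e^w\,ds,\qquad \phi(\Omega)=\int_\Omega\tF .
\]
These are the boundary area and the flux of the preimage of $\Omega$ in $M$. Thus the next proposition is the preservation of \eqref{eq:intro-iso}.

\begin{proposition}\label{prop:iso}
Let $0<\epsilon\le1$. If
\begin{equation}\label{eq:iso}
 P(\Omega)^2\geq\epsilon\,\bigl|\phi(\Omega)\bigl(m-\phi(\Omega)\bigr)\bigr|
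\end{equation}
holds for all $\Omega$ at time $0$, then it holds for all $\Omega$ at every time in $[0,T)$.
\end{proposition}

\begin{proof}
\emph{A variation identity.} Let $\Omega$ have smooth boundary, not necessarily connected, with outer normal $\nu$, geodesic curvature $k$ and arclength $s$. Put $\hat k=k+w_\nu$. A prime on $P$ or $\phi$ denotes the derivative along outer parallel sets at a fixed time. A dot denotes the time derivative for the fixed set $\Omega$. All integrals in this proof are over $\partial\Omega$.

The curvature of parallel curves has derivative $-K-k^2$. Therefore
\begin{align*}
 P'&=\int e^w\hat k,& P''&=\int e^w\bigl(\hat k^2-K-k^2+\nabla^2w(\nu,\nu)\bigr),\\
 \phi'&=\int e^wb,& \phi''&=\int(\tf_\nu+k\tf).
\end{align*}
By \eqref{eq:reduced},
\[
 \dot P=\int e^w(\Delta w-K+w_s^2+b^2),\qquad \dot\phi=\int(\tf_\nu-2\tf w_\nu).
\]
Now $\Delta w=\nabla^2w(\nu,\nu)+kw_\nu+w_{ss}$, and $\int e^w(w_{ss}+w_s^2)=0$. Hence
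\[
 \dot P-P''=\int e^w(b^2-\hat kw_\nu),\qquad
 \dot\phi-\phi''=-\int e^wb\,(\hat k+w_\nu).
\]
Suppose that $\hat k=\Lambda b$ for a constant $\Lambda$. The terms containing $w_\nu$ then cancel, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:key}
 (\dot P-\Lambda\dot\phi)-(P''-\Lambda\phi'')=(1+\Lambda^2)\int e^wb^2\geq(1+\Lambda^2)\frac{(\phi')^2}{P}.
\end{equation}

\emph{The barrier.} Fix $T'<T$ and $\delta,\gamma>0$, and set
\[
 \Theta(x)=\sqrt{\epsilon|x(m-x)|+\delta^2}-\delta .
\]
This function is Lipschitz and vanishes at $0$ and $m$. Elsewhere it is smooth, positive and strictly less than $\sqrt{\epsilon|x(m-x)|}$, and it satisfies
\begin{equation}\label{eq:barrier}
 \Theta\Theta''+(\Theta')^2\geq-1 .
\end{equation}
Indeed, \eqref{eq:barrier} is clear where $\Theta''\ge0$. Where $\Theta''<0$, its left side is at least $(\Theta+\delta)\Theta''+(\Theta')^2=\pm\epsilon$.

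We claim that
\[
 D_t(\Omega)=P_t(\Omega)-e^{-\gamma t}\Theta(\phi_t(\Omega))
\]
is nonnegative for all $\Omega$ and all $t\le T'$. Letting $\delta,\gamma\to0$ will then prove the proposition.

Let $\mu(\Omega)$ be the smaller of the $h_0$-areas of $\Omega$ and its complement. On $[0,T']$ we have $\Theta(\phi_t(\Omega))\le C\mu(\Omega)$ and $P_t(\Omega)\geq C^{-1}\mu(\Omega)^{1/2}$. Thus there is $\mu_0>0$ such that $D_t(\Omega)>0$ whenever $0<\mu(\Omega)\le\mu_0$. By compactness in $BV$, the minimum of $D_t$ over $\{\mu\geq\mu_0\}$ is attained and depends continuously on $t$. It is positive at $t=0$.

\emph{The first contact.} Suppose that this minimum first vanishes at $t_0\le T'$, on a set $\Omega$. Then $\dot D(\Omega)\le0$ at $t_0$. Moreover, $\Omega$ minimizes $D_{t_0}$ among all sets. Write $\Theta_0=e^{-\gamma t_0}\Theta$, which also satisfies \eqref{eq:barrier}. We have $\Theta_0(\phi)=P>0$, so $\Theta_0$ is smooth near $\phi=\phi(\Omega)$.

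Since $\Theta_0$ is Lipschitz, $\Omega$ is an almost minimizer of perimeter. Its boundary is therefore a finite union of disjoint embedded $C^1$ curves \cite{Ta}. The first variation gives $\hat k=\Lambda b$ with $\Lambda=\Theta_0'(\phi)$, so these curves are smooth. The second variation along parallel sets gives
\[
 P''-\Lambda\phi''\geq\Theta_0''(\phi)(\phi')^2 .
\]
Combining this with \eqref{eq:key} and \eqref{eq:barrier}, we find
\[
 \dot D=\dot P-\Lambda\dot\phi+\gamma\Theta_0
 \geq\frac{(\phi')^2}{\Theta_0}\bigl(\Theta_0\Theta_0''+(\Theta_0')^2+1\bigr)+\gamma\Theta_0>0 .
\]
This contradiction proves the claim.
\end{proof}

\begin{proposition}\label{prop:bounds}
There are constants $C,A_0>0$ such that, on $[0,T)$,
\[
 |w|+|\alpha|+|a|+|b|+|\nabla w|\le C,\qquad \Area(\Sigma,h)\geq A_0 .
\]
\end{proposition}

\begin{proof}
At time $0$, the quantity $|\phi(\Omega)\phi(\Sigma\setminus\Omega)|$ is at most a constant times $\mu(\Omega)$. By the isoperimetric inequality of $h_0$, \eqref{eq:iso} holds initially for some $\epsilon\in(0,1]$, and hence it holds at all times. Apply it to a geodesic disc of radius $r$ and let $r\to0$. This gives $4\pi e^{2w}\geq\epsilon m|\tf|$ at the centre, that is,
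\[
 |b|\le\frac{4\pi}{\epsilon m}\,e^w .
\]
The proof of Proposition~\ref{prop:iso} uses only \eqref{eq:reduced}, so it also applies after the substitution \eqref{eq:duality}. Thus $|a|\le4\pi e^{-w}/(\epsilon'n)$ for some $\epsilon'>0$. By Proposition~\ref{prop:energy}, $a$ and $b$ are bounded. The area bound follows from $n=\int e^{-w}a\,dA$.

It remains to bound $\nabla w$. Since $\partial_th\geq-2Kh$, a solution of $\Box\psi=0$ starting at time $s$ satisfies
\[
 \Box\bigl(2(t-s)|\nabla\psi|^2+\psi^2\bigr)\le0 .
\]
Hence $|\nabla\psi(t)|\le(2(t-s))^{-1/2}\sup|\psi(s)|$. Both $w$ and $\Box w$ are bounded. Fix $t_1\in(0,T)$. For $t\ge t_1$, Duhamel's formula on $[t-t_1,t]$ now bounds $|\nabla w(t)|$ independently of $t$. On $[0,t_1]$ the bound follows from smoothness.
\end{proof}

\section{Noncollapsing and global existence}\label{sec:existence}

We call a metric on $\Sigma$ \emph{$\kappa$-noncollapsed} if every ball of radius $r\le1$ on which $|K|\le r^{-2}$ has area at least $\kappa r^2$. The next lemma is Perelman's argument \cite[\S4]{Pe}, carried out on the base. Proposition~\ref{prop:bounds} controls its error term.

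\begin{lemma}\label{lem:entropy}
If $T<\infty$, there is $\kappa>0$ such that $h_t$ is $\kappa$-noncollapsed for all $t<T$.
\end{lemma}

\begin{proof}
Let $U=e^{-v}$ be a probability density on $\Sigma$ with $\partial_t(U\,dA)=-\Delta U\,dA$. Undoing the pullback in Lemma~\ref{lem:reduction} turns $u=v+w$ into a solution of the conjugate heat equation on $M$, so \eqref{eq:Fdot} applies. Put
\[
 \mathcal N=\int U\log U\,dA,\qquad E=\frac12\int(a^2+b^2)U\,dA .
\]
By \eqref{eq:reduced}, the area form has logarithmic derivative $-V+\frac12(a^2+b^2)$. Hence \eqref{eq:Fbase} and \eqref{eq:T} give
\[
 \frac{d\mathcal N}{dt}=\cF-E=\int(\tr\mathcal T)\,U\,dA .
\]
Keeping only the horizontal part in \eqref{eq:Fdot}, we get
\[
 \frac{d\cF}{dt}\geq2\int|\mathcal T|^2U\,dA\geq(\cF-E)^2 .
\]

Let $B$ be a ball of radius $r\le1$ at time $t_0<T$ on which $|K|\le r^{-2}$. Set $\tau=t_0+r^2-t$ and $\mathcal W=\tau\cF-\mathcal N-\log\tau$. Then
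\[
 \frac{d\mathcal W}{dt}\geq\tau\Bigl(\cF-E-\frac1\tau\Bigr)^2-E\geq-C .
\]
The logarithmic Sobolev inequality of $h_0$ bounds $\mathcal W(0)$ below, uniformly in $U$ and in $0<\tau\le T+1$. Therefore $\mathcal W(t_0)\geq-C$ for every choice of $U(t_0)$.

By approximation we may take $U(t_0)=\psi^2$, where $\psi$ is a normalized cutoff function supported in $B$ and constant on the ball of half the radius. Volume comparison gives $r^2\int|\nabla\psi|^2\le C$. Also $r^2V\le2$ on $B$, and $\mathcal N\geq-\log\Area(B)$ by Jensen's inequality. Thus
\[
 -C\le\mathcal W(t_0)\le C+\log\bigl(\Area(B)/r^2\bigr). \qedhere
\]
\end{proof}

The following statement allows $T=\infty$.

\begin{proposition}\label{prop:curvature}
If $h_t$ is $\kappa$-noncollapsed for all $t\in[0,T)$, with $\kappa$ independent of $t$, then $\cQ$ is bounded on $M\times[0,T)$. For $t$ bounded away from $0$, all covariant derivatives of $K$, $a$, $b$ and $w$ are also uniformly bounded.
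\end{proposition}

\begin{proof}
\emph{Derivatives on the base.} We have $|\nabla_gX|^2=(2|\nabla w|^2+\frac12a^2)|X|^2$. Since $X$ is Killing, $\nabla_g^2X$ is a contraction of $\Rm$ with $X$. Thus bounds for $a$, $\nabla w$ and the derivatives of $\Rm$ imply $|\nabla_g^kX|\le C_k|X|$ for all $k$. They therefore bound all derivatives of $dw=d\log|X|$ and of the unit field $N=X/|X|$.

Now $a=\pm{*_g}(N^\flat\wedge dN^\flat)$ and $b={*_g}H$, while $K-\frac34a^2$ is the sectional curvature of $N^\perp$. Covariant derivatives on $\Sigma$ are horizontal parts of covariant derivatives on $M$. By \eqref{eq:shi}, a bound for $\cQ$ consequently bounds all derivatives of $K$, $a$, $b$ and $w$. The same reasoning applies to rescaled flows.

\emph{Blow-up.} Suppose that $\cQ$ is unbounded. Choose $(x_i,t_i)$ with
\[
 Q_i=\cQ(x_i,t_i)=\max_{M\times[0,t_i]}\cQ\longrightarrow\infty .
\]
Multiply $g$ and $H$ by $Q_i$, and rescale time by the same factor about $t_i$. The quantities $a$, $b$ and $|\nabla w|$ are multiplied by $Q_i^{-1/2}$, so they tend to zero uniformly by Proposition~\ref{prop:bounds}. On compact subintervals of $(-\infty,0]$ their derivatives are bounded, and hence tend to zero by interpolation. By \eqref{eq:ricci}, the rescaled values of $|K|$ at the base points stay away from zero.

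Noncollapsing bounds the injectivity radii of the rescaled bases below. Hamilton's compactness argument \cite{Ha95b} gives a pointed subsequential limit. By \eqref{eq:reduced}, it is a complete nonflat ancient Ricci flow on an oriented surface. It has bounded curvature and is noncollapsed at all scales, so it is a round sphere. Since this limit is compact, $\Area(\Sigma,h_{t_i})=O(Q_i^{-1})$. This contradicts Proposition~\ref{prop:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
If $T<\infty$, Lemma~\ref{lem:entropy} and Proposition~\ref{prop:curvature} show that $\cQ$ is bounded, which is impossible. Hence $T=\infty$. The bounds for $|H|^2=6b^2$ and for $e^w$ are contained in Proposition~\ref{prop:bounds}.
\end{proof}

\section{Compactness when $\lambda$ is positive}\label{sec:compact}

The constant in Lemma~\ref{lem:entropy} deteriorates as $T$ grows. When $\lambda>0$ there is a substitute that does not involve time. Indeed, \eqref{eq:Fbase} and $V\le2K$ give
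\begin{equation}\label{eq:spectral}
 \int_\Sigma\bigl(2|\nabla\psi|^2+K\psi^2\bigr)dA\geq\frac\lambda2\int_\Sigma\psi^2\,dA
\end{equation}
for all Lipschitz functions $\psi$. Taking $\psi=1$ shows that $\Sigma=S^2$.

The diameter estimate below is of Schoen--Yau type \cite{SY}. The test functions used afterwards go back to Pogorelov; see Castillon \cite{Ca}.

\begin{lemma}\label{lem:static}
Let $h$ be a metric on $S^2$ of area at least $A_0$ that satisfies \eqref{eq:spectral} with $\lambda>0$. Then $\diam h\le d_0:=2\pi/\sqrt\lambda$. Moreover, there is $\kappa=\kappa(A_0,\lambda)>0$ such that every ball of radius $r\le1$ has area at least $\kappa r^2$.
\end{lemma}

\begin{proof}
\emph{Diameter.} Let $e^{v/2}$ be a positive first eigenfunction of $-2\Delta+K$. Then $K-\Delta v\geq\frac\lambda2+\frac12|\nabla v|^2$. Join two points by a minimizing geodesic of $e^{2v}h$, parametrized by $h$-arclength. Its second variation, with normal component $e^{v/2}\chi$ measured in $e^{2v}h$ and $\chi$ vanishing at the ends, gives
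\[
 \int\bigl(\tfrac\lambda2+\tfrac12|\nabla v|^2\bigr)\chi^2\le\int\bigl(\chi'+\tfrac12v'\chi\bigr)^2
 \le\int\bigl(2(\chi')^2+\tfrac12|\nabla v|^2\chi^2\bigr).
\]
Choosing a sine function for $\chi$ shows that its $h$-length is at most $d_0$.

\emph{Separating curves.} Let $\Gamma$ be a smooth simple closed curve of length $\ell$, bounding the discs $D_+$ and $D_-$. Let $\rho_\pm$ be the largest distance from $\Gamma$ in $D_\pm$. We claim that
\begin{equation}\label{eq:curve}
 \ell\geq\kappa_1\min(\rho_+,\rho_-),\qquad\kappa_1=\kappa_1(A_0,\lambda)>0 .
\end{equation}

Fix one disc $D$ and drop the sign. Let $D_s$ be the set of its points within distance $s$ of $\Gamma$, and let $L(s)$ be the length of the level set at distance $s$. Put $G(s)=\int_{D_s}K$ and $k_D=\int_DK-2\pi$. By Gauss--Bonnet, $k_{D_+}+k_{D_-}=0$. The Fiala--Hartman inequality \cite{Hart,SST} states that
\[
 L'(s)\le k_D+2\pi\chi(D_s)-G(s)
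\]
for almost every $s<\rho$, and that $L(s_2)-L(s_1)\le\int_{s_1}^{s_2}L'$. For $s<\rho$, the set $D_s$ is a connected planar domain with at least two boundary components, so its Euler characteristic is nonpositive. For $s>\rho$ we have $L=0$ and $G=k_D+2\pi$. Thus, in the sense of distributions on $(0,\infty)$,
\[
 G\le k_D+2\pi\,\mathbf 1_{\{s>\rho\}}-L' .
\]

For $R>\rho$, put $\psi(s)=(1-s/R)_+^2$, and regard $\psi$ also as a function of the distance from $\Gamma$. Multiply the last inequality by $-(\psi^2)'\geq0$ and integrate. This gives
\[
 \int_DK\psi^2\le k_D+2\pi\psi(\rho)^2+\frac{4\ell}R-\frac{12}{R^2}\int_D\psi .
\]
Since $2|\nabla\psi|^2=8\psi/R^2$, we obtain
\[
 \int_D\bigl(2|\nabla\psi|^2+K\psi^2\bigr)+\frac4{R^2}\int_D\psi\le k_D+2\pi\psi(\rho)^2+\frac{4\ell}R .
\]
Let $0<\tau\le\frac12$ and choose $R_\pm=\rho_\pm/(1-\tau)\le2d_0$ on the two discs. The resulting functions agree on $\Gamma$. They are at least $\tau^2$, and $\psi_\pm(\rho_\pm)=\tau^2$. Adding the two inequalities and using \eqref{eq:spectral} yields
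\[
 \frac{\tau^2A_0}{d_0^2}\le4\pi\tau^4+\frac{8\ell}{\min(\rho_+,\rho_-)} .
\]
Choose $\tau$ with $8\pi\tau^2\le A_0/d_0^2$. This proves \eqref{eq:curve}.

\emph{Balls.} Let $x\in S^2$ and $r\le\frac12\diam h$. There is a point $y$ with $d(x,y)\geq r$. Choose a smooth function $\varrho$ with $|\varrho-d(x,\cdot)|\le r/10$ and $|\nabla\varrho|\le2$. For almost every $s\in(0.4r,0.6r)$, the level set $\{\varrho=s\}$ contains a smooth simple closed curve separating $x$ from $y$. This curve lies in $B(x,r)$, at distance at least $0.3r$ from both points. By \eqref{eq:curve}, its length is at least $0.3\kappa_1r$. The coarea formula gives $\Area B(x,r)\geq0.03\,\kappa_1r^2$.

If $\frac12\diam h<r\le\diam h$, apply this to the ball of radius $r/2$. If $r>\diam h$, the ball has area at least $A_0$.
\end{proof}

\begin{proposition}\label{prop:compact}
Suppose that $\lambda(g_t,H_t)>0$ for some $t$, and put $\cE_\infty=\lim_{t\to\infty}\max\cE$. Every sequence $t_i\to\infty$ has a subsequence along which $(h,w,F,\tF,\alpha)$ converges smoothly, after pullback by orientation-preserving diffeomorphisms of $S^2$. For each such limit, $\cE\equiv\cE_\infty$, all terms on the right of \eqref{eq:dissipation} vanish, and the corresponding pair on $M$ is a steady soliton.
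\end{proposition}

\begin{proof}
Since $\lambda$ is nondecreasing, Lemmas~\ref{lem:entropy} and~\ref{lem:static} give noncollapsing for all time and a uniform diameter bound for large time. Propositions~\ref{prop:bounds} and~\ref{prop:curvature} bound $K,w,f,\tf$ with all their derivatives. Parabolic estimates for \eqref{eq:alpha} then do the same for $\alpha$. Thus a subsequence of the translated solutions $t\mapsto(h,w,F,\tF,\alpha)(t_i+t)$ converges, modulo diffeomorphisms, to a solution on $S^2\times\mathbb R$.

In the limit, $\max\cE=\cE_\infty$ at every time. The strong maximum principle gives $\cE\equiv\cE_\infty$. Hence each term in \eqref{eq:dissipation} vanishes.

An orientation-preserving diffeomorphism of $S^2$ lifts to an equivariant diffeomorphism of $M$. Also, a connection over $S^2$ is determined by its curvature up to a gauge transformation, and depends continuously on it in the Coulomb gauge. The pairs on $M$ therefore converge as well, modulo equivariant diffeomorphisms.

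Taking $\psi=1$ in \eqref{eq:spectral} gives $\lambda\le8\pi/A_0$. Consequently $\lambda(t_i+1)-\lambda(t_i)\to0$. The right side of \eqref{eq:Fdot}, evaluated at the minimizer, depends continuously on the pair. It therefore vanishes in the limit.
\end{proof}

\section{The limiting solitons and the sharp maximum}\label{sec:limits}

For $\beta>0$ and $z\in[-\beta,\beta]$, put
\[
 \sigma=\frac{4\pi\cosh z}{m\cosh\beta},\qquad \varrho^2=2c\,(\cosh2\beta-\cosh2z).
\]
Let $\vartheta$ be an angular coordinate of period $n/(2\sinh2\beta)$, and consider the data
\begin{equation}\label{eq:family}
 h=\frac{4\,dz^2}{\sigma^2\varrho^2}+\varrho^2d\vartheta^2,\qquad e^{2w}=ce^{2z},\qquad
 F=2e^{-2z}dz\wedge d\vartheta,\qquad \tF=2ce^{2z}dz\wedge d\vartheta .
\end{equation}
These describe the torus-invariant solitons mentioned in the introduction; compare \cite{HS,St19}. What we need is that a limit is determined by its energy.

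\begin{proposition}\label{prop:limit}
Consider a limit as in Proposition~\ref{prop:compact}. If $\cE_\infty=2c$, then $g$ has constant curvature $4\pi^2/(nm)$ and $H$ is parallel. Otherwise $\cE_\infty=2c\cosh2\beta$ for some $\beta>0$, and the limit is given by \eqref{eq:family}. In both cases the pair is determined by $n$, $m$ and $\cE_\infty$ up to an equivariant diffeomorphism, and $\lambda=16\pi^2/(nm)$.
\end{proposition}

\begin{proof}
Let $u=v+w$ be the soliton potential. The equation $\delta H+\iota_{\nabla u}H=0$ says that $e^{-u}b$ is constant, and the constant is positive because $m>0$. Adding a constant to $v$, we may write $b=p\sigma$ with $\sigma=e^v$. The vanishing of the terms in \eqref{eq:dissipation} gives
\begin{equation}\label{eq:limit}
 a=q\sigma,\qquad 2\,{*}dw=-\sigma\alpha,\qquad\Sym\nabla\alpha=0,\qquad\langle dw,\alpha\rangle=0 .
\end{equation}
We also have $\mathcal T=0$.

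The Euler--Lagrange equation of \eqref{eq:Fbase} is $\lambda=V+2\Delta v-|\nabla v|^2$. Together with $\tr\mathcal T=0$, it gives
\[
 \lambda=\tfrac12(a^2+b^2)+\Delta v-|\nabla v|^2 .
\]
Integrate this against $e^{-v}dA$. Since $\sigma p^2dA=\tF$ and $\sigma q^2dA=cF$, we obtain
\begin{equation}\label{eq:lambda}
 \lambda\int_\Sigma\sigma^{-1}dA=m .
\end{equation}

\emph{The case $\alpha\equiv0$.} By \eqref{eq:limit}, $w$ is constant. The identity $0={*}d\alpha=\sigma(p^2-q^2)$ gives $p=q=\sqrt c$. Hence $\cE_\infty=2c$ and $a=b=\sqrt c\,e^v$.

The equation $\mathcal T=0$ shows that $\nabla v$ is conformal and that $K=a^2-\frac12\Delta v$. The Kazdan--Warner identity for a conformal field \cite{BE} gives
\[
 0=\int\langle\nabla v,\nabla K\rangle\,dA=\int\bigl(2a^2|\nabla v|^2+\tfrac12(\Delta v)^2\bigr)dA .
\]
Thus $v$ is constant and $h$ is round, with $K=a^2$. From $n=\int F=4\pi/(\sqrt c\,a)$ we get $a^2=16\pi^2/(nm)$. By \eqref{eq:ricci}, $g$ has constant curvature $a^2/4$. Finally, $H$ is parallel and $\lambda=V=a^2$.

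\emph{The case $\alpha\not\equiv0$.} Now $\alpha^\sharp$ is a nonzero Killing field on $S^2$. We can therefore write
\[
 h=ds^2+\varrho(s)^2d\vartheta^2,\qquad\alpha^\sharp=\pm\partial_\vartheta,\qquad\varrho=|\alpha| .
\]
Let $\Pi$ be the period of $\vartheta$. Smoothness requires $\Pi|\varrho'|=2\pi$ at both poles. By \eqref{eq:limit}, $w$ and $\sigma$ depend only on $s$, and we may orient $s$ so that $w'=\frac12\sigma\varrho$. We choose the sign of $\vartheta$ so that $ds\wedge d\vartheta$ is positive.

Use $z=w-\frac12\log c$ as a coordinate. The equation $\cE\equiv\cE_\infty$ reads $\varrho^2=\cE_\infty-2c\cosh2z$. Since $\varrho$ vanishes exactly at the poles, $z$ ranges over $[-\beta,\beta]$, where $\cE_\infty=2c\cosh2\beta$ and $\beta>0$. Differentiation gives
\[
 \varrho'=-c\,\sigma\sinh2z .
\]
The conditions at the poles thus imply $\sigma(\beta)=\sigma(-\beta)$ and $\Pi\,c\,\sigma(\beta)\sinh2\beta=2\pi$.

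The trace-free part of $\mathcal T=0$ is $\varrho\,(v'/\varrho)'=(w')^2$. Since $v'/\varrho=\frac12\,d\sigma/dz$, this is $d^2\sigma/dz^2=\sigma$. Hence $\sigma$ is a multiple of $\cosh z$.

The area form is $dA=2\sigma^{-1}dz\wedge d\vartheta$, which gives the formulas for $F$ and $\tF$ in \eqref{eq:family}. Integrating them yields
\[
 n=2\Pi\sinh2\beta,\qquad m=\frac{4\pi}{\sigma(\beta)} .
\]
This determines $\Pi$ and $\sigma$ and proves \eqref{eq:family}. Finally,
\[
 \int_\Sigma\sigma^{-1}dA=2\Pi\,\frac{m^2\cosh^2\beta}{16\pi^2}\int_{-\beta}^\beta\frac{dz}{\cosh^2z}=\frac{nm^2}{16\pi^2},
\]
so \eqref{eq:lambda} gives $\lambda=16\pi^2/(nm)$.

In both cases the data on $S^2$ are determined up to an orientation-preserving diffeomorphism. They determine the pair on $M$ up to an equivariant diffeomorphism, as in the proof of Proposition~\ref{prop:compact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
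By Proposition~\ref{prop:compact}, every sequence of times tending to infinity has a subsequence along which the pairs converge modulo equivariant diffeomorphisms. All the limits have energy $\cE_\infty$. By Proposition~\ref{prop:limit}, they are all equivalent to one soliton $(g_\infty,H_\infty)$.

Fix a metric inducing the smooth topology on the space of pairs. The distance from $(g_\infty,H_\infty)$ to the orbit of $(g_t,H_t)$ under equivariant diffeomorphisms then tends to zero. Choosing $\Psi_t$ to realize this distance up to $e^{-t}$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximum}]
The inequality is trivial if $\lambda(g,H)\le0$. Otherwise, start the flow at $(g,H)$. By Theorem~\ref{thm:convergence} and Proposition~\ref{prop:limit}, $\lambda$ increases to $16\pi^2/(nm)$. If equality holds initially, then $\lambda$ is constant, and \eqref{eq:Fdot} shows that $(g,H)$ is a steady soliton.

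Conversely, let $(g,H)$ be a steady soliton with normalized minimizer $u$. The trace of the soliton equation is $\scal+\Delta_gu=\frac14|H|^2$. Hence
\[
 \lambda=\frac16\int_M|H|^2e^{-u}dV>0 .
\]
Since $\lambda$ is constant along the flow of a soliton, it equals its limiting value $16\pi^2/(nm)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
Take $H=2\,dV_g$. Then $\cS=\scal-2\geq4$ and $m=2\Vol(g)$. Theorem~\ref{thm:maximum} gives
\[
 4\le\lambda(g,H)\le\frac{8\pi^2}{|n|\Vol(g)} .
\]
If the volume equals $2\pi^2/|n|$, the pair is a steady soliton. Both $b$ and $e^{-u}b$ are then constant, so $u$ is constant. Therefore $\Ric=\frac14H^2=2g$, and $g$ has constant curvature $1$.
\end{proof}

\end{document}
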